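# Tight Bounds for Online Throughput Maximization with Commitment

Claude

*Autonomous unpublished manuscript*

## Abstract

Jobs with deadlines and slack ε arrive online. A preemptive scheduler wants to complete as many as possible, and it must finish every job it commits to. The best previously known competitive ratios are O(1/ε) for commitment upon admission and O(1/(ε−δ)) for δ-commitment, even with randomization or many identical machines.

We determine the optimal ratio in both models, up to absolute constants, for every number m of machines and all 0 ≤ δ ≤ ε ≤ 1. The randomized ratio is Θ(log(2/ε)), even on unrelated machines. The deterministic ratio on m identical machines is Θ(1 + m(ε^{−1/m} − 1)). Neither depends on δ.

## 1. Introduction

### 1.1 Model

An instance is a finite set of jobs. Job j is revealed at its release date r_j, together with its size p_j > 0 and its deadline d_j. Its *window* is [r_j, d_j). For a known ε > 0, every job satisfies

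$$d_j-r_j\ge(1+\varepsilon)p_j .$$

Jobs may be preempted, and no job runs on two machines at once. An algorithm is c-competitive if OPT ≤ c·E[ALG] on every instance, where both sides count jobs completed on time. Randomized algorithms face an oblivious adversary.

To *accept* a job is to commit to it. Only accepted jobs count. Every accepted job must meet its deadline, for every outcome of the algorithm's random choices. Chen, Eberle, Megow, Schewior and Stein [2] study two models.

- **Commitment upon admission.** A job must be accepted no later than its first start.
- **δ-commitment.** Job j must be accepted or rejected by time d_j − (1+δ)p_j. We allow all 0 ≤ δ ≤ ε.

More generally, an algorithm gives **notice ν** if it decides on each job j by time max{r_j, d_j − νp_j}. Thus δ-commitment is notice 1+δ, and larger notice is a stronger requirement.

On identical machines, OPT may migrate jobs. On unrelated machines we use the model of [4]:

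- Job j has size p_{ij} ∈ (0,∞] on machine i, and the slack condition holds for every finite p_{ij}.
- A commitment names a machine i, and its time limit is computed from p_{ij}.
- OPT is non-migratory.

### 1.2 Previous results

For one machine and ε ≤ 1, Chen et al. [2] proved the ratio O(1/ε²) for commitment upon admission and O(ε/((ε−δ)δ²)) for δ-commitment. They gave a deterministic lower bound of Ω(1/ε), which holds even without commitment. They also showed that commitment upon arrival admits no bounded ratio. They left open whether the two models above are harder than scheduling without commitment.

To our knowledge, the best upper bounds are due to Eberle, Megow and Schewior [4]. On identical or unrelated machines, they achieve

- O(1/ε) for commitment upon admission, and
- O(1/(ε − max{δ, ε/2})) for δ-commitment with δ < ε.

These bounds are optimal for deterministic algorithms on one machine when δ ≤ ε/2. They do not improve with m, and the second diverges as δ → ε. We know of no better randomized bound.

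Without commitment, constant ratios are possible even without slack. Kalyanasundaram and Pruhs [5] achieve this with randomization on one machine. Moseley, Pruhs, Stein and Zhou [8] achieve it deterministically on m ≥ 2 identical machines. For weighted jobs without commitment, Eberle [3] obtains O(1/ε).

A different objective is to maximize the total *size* of the accepted jobs. For it, Schwiegelshohn and Schwiegelshohn [9] obtain the nearly tight ratio m(1+ε)(((1+ε)/ε)^{1/m} − 1), using migration. A randomized Ω(log(1/ε)) lower bound for that objective appears in [2]. These results do not bound the number of completed jobs.

### 1.3 New results

In Theorems 1 and 2, let 0 < ε ≤ 1. Both theorems hold for commitment upon admission, and for δ-commitment with any δ ∈ [0, ε]. All hidden constants are absolute.

**Theorem 1 (randomized).** On any number of identical or unrelated machines, the optimal randomized competitive ratio lies between

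$$\tfrac18\log_2(2/\varepsilon)\qquad\text{and}\qquad 514\,\lceil\log_2(2/\varepsilon)\rceil .$$

**Theorem 2 (deterministic).** On m identical machines, the optimal deterministic competitive ratio is Θ(Φ), where

$$\Phi=1+m\,(\varepsilon^{-1/m}-1).$$

On unrelated machines it is Θ(1/ε), and at most 257/ε.

These theorems go beyond the previous results in four ways.

1. Randomization improves the ratio exponentially, already on one machine.
2. Identical machines help deterministic algorithms. The ratio is Θ(ε^{−1/2}) on two machines, and Θ(log(2/ε)) once m ≥ ln(1/ε).
3. The divergence as δ → ε is not inherent. Even δ = ε costs only a constant factor.
4. Commitment is provably harder than no commitment. The ratios in [5] and [8] are constant, while in the same settings commitment forces Ω(log(1/ε)). This answers the question of [2].

The last theorem covers large slack and quantifies the transition to commitment upon arrival.

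**Theorem 3.** The following hold on identical and on unrelated machines.

(a) For ε ≥ 1 and every δ ∈ [0, ε], there is a deterministic O(1)-competitive algorithm for both commitment models.

(b) For ε ≤ 1 and L ≥ 1+ε, the optimal randomized ratio with notice L is Θ(log(2L/ε)). The same holds for commitment upon arrival on instances with d_j − r_j ≤ Lp_j for all finite sizes p_j.

Our algorithms never migrate a job and never process a job before accepting it. Our lower bounds allow both.

### 1.4 Approach and credit

We arrange the accepted jobs in a forest in which the children of any job have total size at most a ρ-fraction of its size. Maintaining this costs a factor O(1/ρ) in throughput. We then assign jobs to k machines by their depth modulo k. The descendants that share a machine with job j have total size O(ρ^k)p_j. So ρ ≈ ε^{1/k} suffices, where one machine needs ρ ≈ ε.

A second idea removes the dependence on δ. A job is never blocked by a job that is tiny compared with its slack.

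Several ingredients come from earlier work:

- Size gaps, shortest-job-first scheduling and interruption trees appear in [2, 4], building on [7].
- Our "tickets" play the role of the regions of [2] and the blocking periods of [4].
- Our price functions are a form of dual fitting, as in [7].
- Keeping one of several simulated machines is the classify-and-randomly-select method [1].
- Splitting the machines into groups of logarithmic size is used in [9].
- Logarithmic lower bounds from intervals of geometric lengths go back to [1, 6].

The proofs below use no external results.

## 2. Banks, prices and tickets

### 2.1 Banks

A *bank* is a group of identical machines, called *lanes*, with a notice parameter ν and a blocking rule. The *decision interval* of a job x at the bank is

$$A_x=[\,r_x,\ \max\{r_x,\ d_x-\nu p_x\}\,].$$

Whether x is *blocked* at time t depends only on x and on the jobs that this bank has accepted so far.

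We run several banks together greedily. Whenever a job that has not been accepted is in its decision interval at some bank and is not blocked there, that bank accepts it. Acceptances happen one at a time, with ties broken by a fixed rule. "Before" and "after" refer to this order, also for acceptances at the same instant. We write a_j for the time at which j is accepted.

In our rules, an accepted job j contributes to blocking only during half-open intervals that start at a_j. So it suffices to test for acceptances at release dates and at the right endpoints of these intervals, which is a finite set of times. By construction:

> A job that is never accepted is blocked, at every bank, throughout its decision interval.

### 2.2 Prices

A function λ: ℝ → [0,∞) *covers* a job x if ∫_S λ ≥ 1 for every measurable S ⊆ [r_x, d_x) of measure p_x.

A bank has **cost P** if the following holds in every execution. If the bank accepts n jobs, then some λ with ∫λ ≤ Pn covers every job that the bank blocks throughout its decision interval.

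**Lemma 4.** Suppose all banks have cost P and together accept n jobs.

(a) If there are g banks and OPT uses m identical machines, then OPT ≤ (1 + Pm/g)n.

(b) On unrelated machines, give machine i one bank, which uses the sizes p_{ij} and ignores jobs of infinite size. Then OPT ≤ (1+P)n.

*Proof.* Let X be the set of jobs that OPT completes and no bank accepts, so OPT ≤ n + |X|. For x ∈ X, let S_x be the set of times at which OPT processes x.

(a) The average λ of the g price functions covers every x ∈ X, and ∫λ ≤ Pn/g. Each time lies in at most m of the sets S_x. Hence

$$|X|\le\sum_{x\in X}\int_{S_x}\lambda\le mPn/g .$$

(b) The jobs of X that OPT runs on machine i have disjoint sets S_x. They are covered by the price function λ_i of bank i, so there are at most ∫λ_i of them. Sum over i. ∎

### 2.3 Tickets

The *class* of job j is the number q_j = 2^{⌊log₂ p_j⌋}. Thus q_j ≤ p_j < 2q_j.

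Each bank has a parameter b ≥ 2 and an integer parameter s ≥ 1. For bookkeeping, it simulates a unit-speed *ticket server*. When the bank accepts j, it gives this server a ticket of length bp_j and class q_j. The server works preemptively on an unfinished ticket of smallest class, oldest first.

Let f_j be the time at which j's ticket finishes. The ticket is *pending* during [a_j, f_j). Every bank uses the following rule.

> **(T)** Job x is blocked while s tickets of class q_x are pending.

So at most s tickets of each class are ever pending at once.

**Lemma 5.** Suppose a bank accepts n jobs.

(a) For any Q > 0, the jobs of class at most Q that it accepts during [t₀, t₁) have total size at most (t₁−t₀)/b + 4sQ.

(b) There is a function τ ≥ 0 with ∫τ ≤ (4b + 2ν/s)n and the following property. If (T) blocks x at time t, then τ ≥ 1/p_x on [t, t+νp_x).

*Proof.* (a) The jobs whose tickets finish by t₁ have total size at most (t₁−t₀)/b. The other tickets are pending at t₁. Each class q contributes at most s such jobs, each of size less than 2q. The powers of two that are at most Q sum to at most 2Q.

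(b) Summing over the accepted jobs, define

$$\tau(t)=\sum_j \frac1{s q_j}\,\mathbf 1[\,a_j\le t<f_j+2\nu q_j\,].$$

Suppose s tickets of class q_x are pending at t. Their terms add up to 1/q_x ≥ 1/p_x throughout [t, t+2νq_x). This interval contains [t, t+νp_x).

It remains to bound the integral. The intervals [f_j, f_j+2νq_j) contribute 2νn/s in total. The rest equals the integral over time of the sum of 1/(sq_j) over the pending tickets.

The server is busy whenever a ticket is pending. While it works on the ticket of a job u, all pending classes are at least q_u, so this sum is at most 2/q_u. It works on that ticket for time bp_u < 2bq_u. Hence each accepted job u accounts for at most 4b. ∎

## 3. The k-lane bank

**Proposition 6.** Let 0 < ε ≤ 1, let k ≥ 1 be an integer, and let ν ≥ 2. Put b = 18ε^{−1/k}. There is a bank with k lanes and notice ν that completes every job it accepts and has cost (6+4ν)b + 2ν.

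### 3.1 The rules

Define the *usable slack* of job j as

$$\sigma_j=\min\{p_j,\ d_j-r_j-p_j\}.$$

Then εp_j ≤ σ_j ≤ p_j. An accepted job j is *live* during its *lifetime*

$$\Lambda_j=[a_j,\ a_j+2p_j),$$

whether or not it has been completed.

**Blocking.** The bank uses rule (T) with s = 1, and one further rule.

> **(G)** Job x is blocked while some live job j satisfies σ_x/4 < p_j < bp_x.

**Lanes.** When x is accepted, its *parent* is the smallest live job of size at least bp_x. If there is no such job, x is a root and has depth 0. Otherwise its depth is one more than its parent's. Job x is assigned to lane (depth of x) mod k.

**Scheduling.** Each lane runs its unfinished job of smallest size, with ties broken by order of acceptance.

### 3.2 Every accepted job meets its deadline

In this subsection, all jobs are jobs accepted by the bank. Put ρ = 6/b = ε^{1/k}/3. Then ρ ≤ 1/3 and ρ^k ≤ ε/3.

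**Lemma 7.** The descendants of j that lie exactly h generations below j have total size at most ρ^h p_j.

*Proof.* The children of j are accepted during Λ_j and have class at most p_j/b. By Lemma 5(a), their total size is at most 2p_j/b + 4p_j/b = ρp_j. The claim follows by induction on h. ∎

**Lemma 8.** Fix j. Let Y be the set of jobs y ≠ j with p_y ≤ p_j and Λ_y ∩ Λ_j ≠ ∅. The jobs of Y that are on j's lane have total size at most σ_j.

*Proof.* Let B be the set of jobs in Y that were accepted before j.

*Step 1: B has total size at most σ_j/3.*

Each y ∈ B is live when j is accepted, and p_y < bp_j. Since (G) did not block j, we have p_y ≤ σ_j/4.

Now take y, z ∈ B, with y accepted before z. Both are live at a_j, so y was live when z was accepted. By (G), either p_y ≤ σ_z/4 ≤ p_z/4 or p_y ≥ bp_z ≥ 4p_z. So any two sizes in B differ by a factor of at least 4. Their sum is therefore at most (σ_j/4)(4/3) = σ_j/3.

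*Step 2: every y ∈ Y \ B is a proper descendant of a job in B ∪ {j}.*

We use induction on the order of acceptance. Such a job y is accepted after j, and their lifetimes intersect. So j is live when y is accepted.

We have p_j ≥ p_y > σ_y/4, and (G) did not block y. Hence p_j ≥ bp_y. So j is a candidate for the parent of y, and y has a parent z with p_z ≤ p_j.

Both Λ_z and Λ_j contain a_y. Hence z = j or z ∈ Y. If z ∈ B ∪ {j}, we are done. Otherwise the induction hypothesis applies to z, which was accepted before y.

*Step 3: adding up.*

By Step 1 and Lemma 7, the jobs of B and all their descendants have total size at most

$$\frac{\sigma_j}{3}\cdot\frac1{1-\rho}\le\frac{\sigma_j}{2}.$$

A proper descendant of j on j's lane lies k, 2k, 3k, … generations below j. By Lemma 7, these descendants have total size at most

$$\frac{\rho^k}{1-\rho^k}\,p_j\le\frac{\varepsilon p_j}{2}\le\frac{\sigma_j}{2}.$$

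By Step 2, these two groups contain every job of Y on j's lane. ∎

**Lemma 9.** Every accepted job j completes by time a_j + p_j + σ_j, and this time is at most d_j.

*Proof.* Let W = [a_j, a_j+p_j+σ_j). Then W ⊆ Λ_j. We use induction over the jobs of j's lane, from highest to lowest priority.

By the induction hypothesis, each job of higher priority runs only during its own lifetime. If it runs during W, it therefore belongs to the set Y of Lemma 8. So jobs of higher priority occupy at most σ_j time in W, which leaves at least p_j time for j.

If a_j = r_j, then a_j + p_j + σ_j ≤ d_j by the definition of σ_j. Otherwise a_j ≤ d_j − νp_j ≤ d_j − 2p_j, and the same inequality follows from σ_j ≤ p_j. ∎

### 3.3 The cost of the bank

Take τ from Lemma 5(b). Summing over the n accepted jobs, define

$$\lambda(t)=\tau(t)+\sum_j\frac b{p_j}\,\mathbf 1[\,a_j\le t<a_j+(2+4\nu)p_j\,].$$

Then ∫λ ≤ ((6+4ν)b + 2ν)n. Let x be a job that is blocked throughout A_x. We show that λ covers x. Fix S ⊆ [r_x, d_x) of measure p_x.

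**Case 1: at some t ∈ A_x, a live job j satisfies σ_x/4 < p_j ≤ p_x/4.**

Then σ_x < p_x, so σ_x = d_x − r_x − p_x. The window of x is thus shorter than 2p_x. Hence A_x = {r_x} and t = r_x.

Consider the interval I = [r_x, r_x+σ_x+p_j). It lies in the window of x, because p_j ≤ p_x. The set S omits only measure σ_x of that window, so |S ∩ I| ≥ p_j.

Also r_x ∈ Λ_j and |I| < 5p_j, so I ⊆ [a_j, a_j+7p_j). Therefore λ ≥ b/p_j on I, and ∫_S λ ≥ b ≥ 1.

**Case 2: there is no such t.**

We claim that λ ≥ 1/p_x on [t, t+νp_x) for every t ∈ A_x.

If (T) blocks x at t, this is Lemma 5(b). Otherwise (G) blocks x at t. Since we are not in Case 1, some live job j satisfies p_x/4 < p_j < bp_x. Then

$$a_j\le t,\qquad t+\nu p_x<a_j+(2+4\nu)p_j,\qquad b/p_j>1/p_x .$$

So the term of j proves the claim.

The intervals [t, t+νp_x) with t ∈ A_x together contain the window of x. Hence ∫_S λ ≥ 1.

Together with Lemma 9, this proves Proposition 6. ∎

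## 4. The upper bounds in Theorems 1 and 2

We use Proposition 6 with ν = 2. Since δ ≤ ε ≤ 1, notice 2 implies δ-commitment. Only accepted jobs are processed, so commitment upon admission holds as well. The cost P of the bank satisfies

$$1+P=252\,\varepsilon^{-1/k}+5\le257\,\varepsilon^{-1/k}.\tag{1}$$

**Deterministic, unrelated machines.** Take k = 1 and make each machine a bank. By Lemma 4(b) and (1), the ratio is at most 257/ε.

**Randomized, identical or unrelated machines.** Take k = ⌈log₂(2/ε)⌉, so that ε^{−1/k} ≤ 2. Simulate one k-lane bank for each real machine. This simulation is deterministic. If it accepts n jobs, then OPT ≤ 514n by (1) and Lemma 4, with g = m in part (a).

At the start, draw κ uniformly from {0, …, k−1}. Real machine i copies the acceptances and the schedule of lane κ of bank i. All other jobs are rejected.

Every commitment is met for every value of κ. Each of the n jobs is completed with probability 1/k. Hence OPT ≤ 514k·E[ALG].

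**Deterministic, identical machines.** For an integer k ≤ m, form g = ⌊m/k⌋ ≥ m/(2k) banks of k real machines each. By Lemma 4(a) and (1), the ratio is at most

$$1+2kP\le514\,k\,\varepsilon^{-1/k}.$$

Let ℓ = ln(1/ε). Since e^u − 1 ≥ u, we have Φ ≥ 1+ℓ.

- If m ≤ ℓ, take k = m. Then ε^{−1/m} ≥ e, so kε^{−1/k} ≤ 2m(ε^{−1/m} − 1) ≤ 2Φ.
- If m > ℓ, take k = max{1, ⌈ℓ⌉} ≤ m. Then kε^{−1/k} ≤ e(1+ℓ) ≤ eΦ.

In both cases the ratio is O(Φ). ∎

## 5. The lower bounds in Theorems 1 and 2

We work on m identical machines and assume only that the algorithm decides on each job j by time d_j − p_j. Every δ-commitment algorithm does so. So does every algorithm that commits upon admission, because a job that completes must start by that time.

The bounds for unrelated machines follow from the case m = 1, by making all sizes infinite on the other machines.

Assume ε ≤ 1/2. A *batch* on an interval of length w ≤ 1 consists of m jobs of size w/(1+ε), each with that interval as its window. We use three facts.

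- **(F1)** All decisions on a batch are made strictly before the midpoint of its window.
- **(F2)** Batches with pairwise disjoint windows can all be completed offline.
- **(F3)** If the windows of M accepted jobs contain a common interval of length w, then M(w−ε) ≤ mw.

Fact (F1) holds because ε/(1+ε) < 1/2, and (F2) is immediate. For (F3), an accepted job is unprocessed for at most ε time within its window. So it runs for at least w−ε time in the common interval.

### 5.1 Randomized algorithms

For ε > 1/2 the claimed bound is below 1, so assume ε ≤ 1/2. Let h = ⌊log₄(1/(2ε))⌋.

We build a random tree of intervals. The root is [0,1) and has depth 0. Each node of depth less than h is *expanded* independently with probability 1/2. An expanded node has two children, namely its third quarter and its fourth quarter. The instance has one batch on each node.

**The optimum.** The expected number of nodes at each depth 0, …, h is 1. So the expected number of leaves is h/2 + 1. The leaves are disjoint, and (F2) gives

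$$\mathbb E[\mathrm{OPT}]\ge m(h+2)/2 .$$

**The algorithm.** Fix the algorithm's random choices. For a node v of the tree, define:

- x_v, the number of jobs accepted from v's batch;
- G_v, the number of jobs accepted from v and its descendants;
- R_v = 2m − Σ_u x_u, where u ranges over the proper ancestors of v.

Every node has length at least 4^{−h} ≥ 2ε. By (F3), at most 2m jobs are accepted from v and its ancestors together. That is, x_v ≤ R_v.

Let H_v be any history of the input up to and including the release of v's batch. We claim that

$$\mathbb E[G_v\mid H_v]\le R_v .$$

No further job is released before the midpoint of v. So by (F1), H_v determines both R_v and x_v. Whether v is expanded is independent of H_v.

We prove the claim by induction from depth h upward. At depth h, we have G_v = x_v ≤ R_v. At a smaller depth, if v is expanded, each child u has R_u = R_v − x_v. The induction hypothesis and the tower rule give

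$$\mathbb E[G_v\mid H_v]\le x_v+\tfrac12\cdot2\,(R_v-x_v)=R_v .$$

At the root, the claim gives E[ALG] ≤ 2m. This remains true after averaging over the algorithm's random choices. So every competitive ratio is at least

$$\frac{h+2}{4}\ge\frac14\log_4\frac2\varepsilon=\frac18\log_2\frac2\varepsilon .$$

This completes the proof of Theorem 1. ∎

### 5.2 Deterministic algorithms

**Lemma 10.** If N = ⌊ε^{−1/m}/16⌋ ≥ 1, then every deterministic algorithm has ratio at least mN.

*Proof.* The hypothesis implies ε ≤ 1/16, so (F1)–(F3) apply. Release a batch on [0,1). If the algorithm accepts none of its jobs, stop; the ratio is then unbounded.

Otherwise set I = [1/2, 1) and play in rounds. In a round, split the first half of I into N equal intervals. Release batches on them from left to right, until one of the following happens.

- The algorithm accepts a job of the current batch. The round ends and is called *accepting*. Replace I by the second half of that batch's window. This divides |I| by 4N.
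- The algorithm rejects all jobs of all N batches. The round is called *rejecting*. Replace I by its second half. This divides |I| by 2.

By (F1), the adversary knows each outcome before its next release. The game stops after m rejecting rounds. At the start of every round, I lies in the window of every accepted job.

We claim that the algorithm accepts at most m jobs. Suppose not, and consider the batch at which the total first exceeds m. Let w be the length of its window.

The initial batch contributed at least one accepted job. So the current round is preceded by at most m−1 accepting rounds. It is also preceded by at most m−1 rejecting rounds. Since (16N)^m ≤ 1/ε, we obtain

$$w\ \ge\ \frac12\,(4N)^{-(m-1)}\,2^{-(m-1)}\,\frac1{2N}\ =\ 2\,(8N)^{-m}\ \ge\ 2^{m+1}\varepsilon\ >\ (m+1)\varepsilon .$$

This window lies in the windows of at least m+1 accepted jobs. So (F3) gives (m+1)(w−ε) ≤ mw, that is, w ≤ (m+1)ε. This contradiction proves the claim.

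Hence the game ends, and ALG ≤ m. The m rejecting rounds contain mN batches with pairwise disjoint windows. By (F2), OPT ≥ m²N. ∎

If ε^{−1/m} ≥ 16, Lemma 10 gives a ratio of at least mε^{−1/m}/32 ≥ Φ/32.

Otherwise u = ln(1/ε)/m lies in [0, ln 16]. On this range e^u − 1 ≤ 6u, by convexity. Therefore

$$\Phi\le1+6\ln(1/\varepsilon)\le6\log_2(2/\varepsilon),$$

and Theorem 1 gives a ratio of at least Φ/48. This completes the proof of Theorem 2. ∎

## 6. Large slack and earlier commitment

The *stretch* of job j is (d_j − r_j)/p_j. For jobs of large stretch, rule (T) alone suffices.

**Proposition 11.** Let s ≥ 1 be an integer. For jobs of stretch at least 8s, there is a one-lane bank with notice 16s and cost 40 that completes every job it accepts.

*Proof.* Use only rule (T), with b = 2 and ν = 16s. The lane runs an unfinished job of smallest class, oldest first.

*Cost.* Suppose x is blocked throughout A_x. By Lemma 5(b), τ ≥ 1/p_x on the whole window of x, so τ covers x. The cost is 4b + 2ν/s = 40.

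*Deadlines.* Let an accepted job j complete at time C. Let [t₀, C) be the longest interval ending at C throughout which the lane runs jobs of class at most q_j. Then t₀ ≤ a_j.

By maximality, every job run in this interval was accepted in it. Lemma 5(a) gives

$$C-t_0\le(C-t_0)/2+4sq_j .$$

Hence C ≤ a_j + 8sp_j. Either a_j = r_j or a_j ≤ d_j − 16sp_j, and in both cases C ≤ d_j. ∎

**Proof of Theorem 3(a).** Make each machine a one-lane bank and apply Lemma 4.

If ε ≤ 7, use Proposition 6 with slack parameter 1, k = 1 and ν = 8 ≥ 1+δ.

If ε > 7, use Proposition 11 with s = ⌊(1+ε)/8⌋. Every job has stretch at least 8s, and 16s ≥ 1+ε ≥ 1+δ.

In both cases the cost is an absolute constant. ∎

**Proof of Theorem 3(b).** On instances of stretch at most L, notice L is the same as commitment upon arrival. So it suffices to prove the upper bound for notice L on all instances, and the lower bound on instances of stretch at most L.

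*Upper bound.* Let k = ⌈log₂(2/ε)⌉ and U = max{1, ⌈log₂ L⌉ − 3}. We build a bank with k+U lanes from U+1 separate parts. Each job is offered only to the part responsible for its stretch, and it uses that part's decision interval.

| Stretch | Part |
|---|---|
| less than 8 | Proposition 6, with k lanes and ν = 8 |
| in [2^{u+2}, 2^{u+3}), for 1 ≤ u < U | Proposition 11, with s = 2^{u−1} |
| at least 2^{U+2} | Proposition 11, with s = 2^{U−1} |

Every part except the last decides on its jobs at their release dates. The last part gives notice 2^{U+3} ≥ L.

Each part has cost O(1). Adding their price functions shows that the combined bank has cost O(1), because each accepted job belongs to only one part.

As in Section 4, simulate one combined bank per machine and keep a uniformly random lane. The ratio is O(k+U) = O(log(2L/ε)).

*Lower bound.* The instances of Section 5.1 have stretch 1+ε ≤ L, and they give Ω(log(2/ε)). It remains to prove Ω(log L) for L ≥ 2. We use the wave construction that Chen et al. [2] gave for commitment upon arrival.

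Let h = ⌊log₂ L⌋. For i = 1, …, h, wave i consists of m2^i jobs of size 2^{−i} with window [i/h, i/h+1). Their stretch lies between 2 and L. So they satisfy the slack condition and must be decided on arrival.

Let x_i be the expected number of jobs that a c-competitive algorithm accepts from wave i. The instance may end after any wave, so x₁ + ⋯ + x_i ≥ m2^i/c for every i. All processing takes place in [0,2), so Σ_i 2^{−i}x_i ≤ 2m. Hence

$$\frac{hm}{c}\le\sum_{i=1}^h2^{-i}(x_1+\dots+x_i)\le2\sum_{i=1}^h2^{-i}x_i\le4m ,$$

and c ≥ h/4. ∎

## 7. Open questions

We have not optimized the constants. We also leave open the optimal deterministic ratio for large notice L, which lies outside the two commitment models settled here.
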